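\documentclass[10pt, a4paper, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title[Choquard groundstates by the triangle inequality]{Groundstates of nonlinear Choquard equations: existence by the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Moroz and Van Schaftingen, the Choquard equation
\[
 -\Delta u + u = (I_\alpha \ast \abs{u}^p) \abs{u}^{p - 2} u \quad \text{in \(\R^N\)}
\]
has a groundstate whenever \(\frac{N - 2}{N + \alpha} < \frac{1}{p} < \frac{N}{N + \alpha}\).
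We prove this theorem without rearrangements, Brezis--Lieb lemmas or Palais--Smale sequences. The triangle inequality in a weighted \(L^p\) space shows that any nonzero weak limit of a minimizing sequence is already optimal.
We add short and complete proofs of the regularity, positivity, symmetry and decay asymptotics of groundstates.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let \(N \ge 1\) be an integer, \(\alpha \in (0, N)\) and \(p \in (1, \infty)\). This paper is about real-valued solutions of the Choquard equation
\begin{equation}
\label{eqChoquard}
 -\Delta u + u = (I_\alpha \ast \abs{u}^p) \abs{u}^{p - 2} u \quad \text{in \(\R^N\)},
\end{equation}
in which \(I_\alpha\) is the Riesz kernel
\[
 I_\alpha (x) = \frac{A_\alpha}{\abs{x}^{N - \alpha}}, \qquad
 A_\alpha = \frac{\Gamma(\frac{N - \alpha}{2})}{\Gamma(\frac{\alpha}{2}) \pi^{N/2} 2^\alpha}.
\]
For \(N = 3\) and \(\alpha = p = 2\), it is S.\thinspace I.\thinspace Pekar's equation for the polaron, which also models one-component plasmas and self-gravitating matter; its history is told in \cite{Guide}.

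We write \(\norm{v}_s\) for the norm of \(L^s (\R^N)\), and \(\norm{v}^2 = \norm{\nabla v}_2^2 + \norm{v}_2^2\) for \(v \in W^{1, 2} (\R^N)\). The energy and the Nehari set attached to \eqref{eqChoquard} are
\begin{gather*}
 E (v) = \frac{1}{2} \norm{v}^2 - \frac{1}{2 p} \int_{\R^N} (I_\alpha \ast \abs{v}^p) \abs{v}^p,\\
 \mathcal{N} = \Bigl\{ v \in W^{1, 2} (\R^N) \setminus \{0\} : \norm{v}^2 = \int_{\R^N} (I_\alpha \ast \abs{v}^p) \abs{v}^p \Bigr\}.
\end{gather*}
A \emph{groundstate} is a weak solution \(u \in W^{1, 2} (\R^N)\) of \eqref{eqChoquard} such that \(E (u) = \inf_{\mathcal{N}} E\).

The first existence results, for \(p = 2\), are due to E.\thinspace H.\thinspace Lieb \cite{Lieb1977} and P.-L.\thinspace Lions \cite{Lions1980}. Our main purpose is to give a simpler proof of the general theorem of V.\thinspace Moroz and J.\thinspace Van Schaftingen \cite[theorem 1]{MVS}.

\begin{theorem}
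\label{theoremExistence}
Let \(N \ge 1\), \(\alpha \in (0, N)\) and \(p \in (1, \infty)\) satisfy
\begin{equation}
\label{eqRange}
 \frac{N - 2}{N + \alpha} < \frac{1}{p} < \frac{N}{N + \alpha}.
\end{equation}
Then \eqref{eqChoquard} has a groundstate.
\end{theorem}

The range \eqref{eqRange} is optimal by a Poho\v zaev identity \cite[theorem 2]{MVS}. We neither use nor reprove that separate result.

The difficulty in theorem~\ref{theoremExistence} is that the nonlocal term is not weakly continuous, since part of a minimizing sequence may escape to infinity. The proofs known to us deal with this in one of three ways (see \cite[\S 3.1.2]{Guide} and \cite{Sabin}).
\begin{itemize}
\item[--] The sequence is symmetrized. This uses the Riesz rearrangement inequality, the P\'olya--Szeg\H o inequality and the compactness of radial nonincreasing functions \cite{Lieb1977}.
\item[--] The loss is computed exactly. This uses the Brezis--Lieb lemma \cite{BrezisLieb}, a nonlocal version of it, and a strict subadditivity argument \cite{MVS, BFV}.
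\item[--] A Palais--Smale sequence is produced by a minimax or variational principle, and one passes to the limit in the equation \cite{MVS2015}.
\end{itemize}
The last two methods also use translations to make the weak limit nonzero, by a short argument of Lions \cite{Lions1984}.

We keep only this translation step. Our observation is that the quantity
\begin{equation}
\label{eqBracket}
 [v, w] = \Bigl(\int_{\R^N} (I_\alpha \ast \abs{v}^p) \abs{w}^p \Bigr)^\frac{1}{p}
\end{equation}
is symmetric, and is a weighted \(L^p\) norm of \(w\) when \(v \ne 0\) is fixed. It therefore obeys the triangle inequality in each variable, and
\begin{equation}
\label{eqTriangle}
 [v + w, v + w] \le [v, v] + 2 [v, w] + [w, w].
\end{equation}
Comparing \eqref{eqTriangle} with the expansion of \(\norm{v + w}^2\) shows in one line that a nonzero weak limit of a minimizing sequence for \(\norm{v}^2 / [v, v]\) minimizes this quotient. We never have to decide whether something has escaped to infinity.

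The idea of applying the optimal inequality to the difference between a sequence and its weak limit belongs to Lieb and to H.\thinspace Brezis and Lieb \cite{Lieb1983, BrezisLieb}, and the proof closest to ours is that of \cite[\S 2]{MVS}. Our contribution is that \eqref{eqTriangle} replaces both Brezis--Lieb lemmas and the subadditivity argument; we do not know of an earlier use of it for this purpose. The only results that the proof quotes are the Sobolev--Rellich embedding and the Hardy--Littlewood--Sobolev inequality.

\smallskip

The remainder of the paper is not needed for theorem~\ref{theoremExistence}. It recovers the other results of \cite{MVS} on groundstates, beginning with their \emph{regularity}, \emph{positivity} and \emph{symmetry} \cite[theorem 3]{MVS}.

\begin{theorem}
\label{theoremQualitative}
Under \eqref{eqRange}, every groundstate \(u\) belongs to \(L^1 (\R^N) \cap C^\infty (\R^N)\) and is everywhere positive or everywhere negative. Moreover, \(u (x) = v (\abs{x - x_0})\) for some \(x_0 \in \R^N\) and some monotone \(v \in C^\infty (0, \infty)\).
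\end{theorem}

Here one comparison of intervals of exponents takes the place of the two integrability bootstraps of \cite{MVS}, and no Calder\'on--Zygmund or Schauder estimate is used. For the symmetry, we combine the polarization argument of \cite{BWW, MVS} with the bisecting hyperplanes of O.\thinspace Lopes \cite{Lopes} (see also \cite{Maris}). The symmetry of all positive solutions has recently been obtained by moving planes \cite{FLZ, XZZ}, starting from the regularity theorem of \cite{MVS}.

The last result describes the \emph{decay} of groundstates \cite[theorem 4]{MVS}.

\begin{theorem}
\label{theoremAsymptotics}
Assume \eqref{eqRange}. Let \(u\) be a nonnegative groundstate with centre \(x_0 = 0\), and let \(m = \int_{\R^N} u^p\). As \(\abs{x} \to \infty\), one has \((I_\alpha \ast u^p) (x) / I_\alpha (x) \to m\), and
\begin{itemize}
\item[--] for \(p > 2\), the function \(u (x) \abs{x}^{\frac{N - 1}{2}} e^{\abs{x}}\) has a limit in \((0, \infty)\);
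\item[--] for \(p = 2\), the function
\[
 u (x) \abs{x}^{\frac{N - 1}{2}} \exp \int_\nu^{\abs{x}} \sqrt{1 - (\nu / s)^{N - \alpha}} \,ds
\]
has a limit in \((0, \infty)\), where \(\nu^{N - \alpha} = A_\alpha m = A_\alpha (\alpha + 4 - N) E (u)\);
\item[--] for \(p < 2\), the function \(u (x)^{2 - p} \abs{x}^{N - \alpha}\) tends to \(A_\alpha m\).
\end{itemize}
\end{theorem}

The choice \(x_0 = 0\) is tacit in \cite{MVS}. Without it the two exponential limits would depend on the direction of \(x\); the other limits are unaffected by translations.

Theorem~\ref{theoremExistence} is proved in section~\ref{sectionExistence}, theorem~\ref{theoremQualitative} in sections~\ref{sectionRegularity} and~\ref{sectionSymmetry}, and theorem~\ref{theoremAsymptotics} in section~\ref{sectionAsymptotics}. Condition \eqref{eqRange} is assumed from now on.

\section{Existence}
\label{sectionExistence}

\subsection{Variational characterization of groundstates}

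In terms of \(q = \frac{2 N p}{N + \alpha}\), condition \eqref{eqRange} reads
\begin{equation}
\label{eqRangeq}
 0 < 1 - \frac{2}{q} < \frac{2}{N}.
\end{equation}
Thus \(W^{1, 2} (\R^N)\) embeds continuously into \(L^q (\R^N)\), and \(W^{1, 2} (Q)\) embeds compactly into \(L^q (Q)\) for every cube \(Q\) \cite[chapter 8]{LiebLoss}. The Hardy--Littlewood--Sobolev inequality \cite[theorem 4.3]{LiebLoss} is the estimate
\begin{equation}
\label{eqHLS}
 \norm{I_\alpha \ast g}_t \le C \norm{g}_s \qquad \text{if \(\ \frac{\alpha}{N} < \frac{1}{s} < 1\ \) and \(\ \frac{1}{t} = \frac{1}{s} - \frac{\alpha}{N}\)}.
\end{equation}
For \(s = q/p\), the exponent \(t = \frac{2 N}{N - \alpha}\) is conjugate to \(s\), so that \([v, w] \le C \norm{v}_q \norm{w}_q\). Hence the number \(S = \inf \{ \norm{v}^2 : [v, v] = 1 \}\) is positive, and by homogeneity
\begin{equation}
\label{eqSharp}
 S [v, v] \le \norm{v}^2 \qquad \text{for every \(v \in W^{1, 2} (\R^N)\)}.
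\end{equation}
We say that \(v \ne 0\) is an \emph{optimizer} if equality holds. The link with groundstates is standard.

\begin{proposition}
\label{propositionVariational}
The groundstates are exactly the optimizers that lie in \(\mathcal{N}\), and every optimizer has a positive multiple in \(\mathcal{N}\).
\end{proposition}

\begin{proof}
Since \(p > 1\), every \(v \ne 0\) has a positive multiple in \(\mathcal{N}\). On \(\mathcal{N}\) we have \(\norm{v}^2 = [v, v]^p\), and so
\[
 E (v) = \Bigl(\frac{1}{2} - \frac{1}{2 p}\Bigr) \Bigl(\frac{\norm{v}^2}{[v, v]}\Bigr)^{\frac{p}{p - 1}}.
\]
Therefore \(\inf_{\mathcal{N}} E > 0\), and the minimizers of \(E\) on \(\mathcal{N}\) are the optimizers in \(\mathcal{N}\). A groundstate \(u\) is such a minimizer, because \(u \ne 0\) and testing \eqref{eqChoquard} with \(u\) gives \(u \in \mathcal{N}\).

Conversely, let \(u \in \mathcal{N}\) be an optimizer, so that \(S = [u, u]^{p - 1}\). For \(\varphi \in W^{1, 2} (\R^N)\), the function \(\tau \mapsto \norm{u + \tau \varphi}^2 - S [u + \tau \varphi, u + \tau \varphi]\) is minimal at \(0\). We may differentiate under the double integral that defines the bracket: for \(\abs{\tau} \le 1\), the derivative of the integrand is dominated by \(2 p I_\alpha (x - y) h (x)^p h (y)^p\), where \(h = \abs{u} + \abs{\varphi}\). This gives
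\[
 \int_{\R^N} \nabla u \cdot \nabla \varphi + u \varphi = \int_{\R^N} (I_\alpha \ast \abs{u}^p) \abs{u}^{p - 2} u \varphi. \qedhere
\]
\end{proof}

\subsection{Construction of an optimizer}

Theorem~\ref{theoremExistence} is thus reduced to the next statement.

\begin{proposition}
\label{propositionExistence}
Inequality \eqref{eqSharp} has an optimizer.
\end{proposition}

The first paragraph of the proof is the argument of Lions \cite[lemma I.1]{Lions1984}.

\begin{proof}
Take a sequence with \([u_n, u_n] = 1\) and \(\norm{u_n}^2 \to S\). By the Sobolev inequality on each cube \(Q_k = k + (0, 1)^N\), there are constants \(c, C > 0\) such that
\[
 c \le \norm{u_n}_q^q = \sum_{k \in \Z^N} \norm{u_n}_{L^q (Q_k)}^q
 \le C \norm{u_n}^2 \sup_{k \in \Z^N} \norm{u_n}_{L^q (Q_k)}^{q - 2}.
\]
As \(q > 2\), we can translate each \(u_n\) so that \(\inf_n \norm{u_n}_{L^q (Q_0)} > 0\). A subsequence converges weakly in \(W^{1, 2} (\R^N)\), hence strongly in \(L^q_{\mathrm{loc}} (\R^N)\), to some \(u \ne 0\).

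Let \(w_n = u_n - u\). Expanding the square shows that \(\norm{w_n}^2 \to S - \norm{u}^2\). We also have \([u, w_n] \to 0\). Indeed, \(V = I_\alpha \ast \abs{u}^p\) is a fixed function of \(L^t (\R^N)\), with \(t = \frac{2 N}{N - \alpha}\), and it suffices to let \(n \to \infty\) and then \(R \to \infty\) in H\"older's inequality
\[
 \int_{\R^N} V \abs{w_n}^p \le \norm{V}_t \norm{w_n}_{L^q (B_R)}^p + \norm{V}_{L^t (\R^N \setminus B_R)} \norm{w_n}_q^p.
\]

Now the triangle inequality \eqref{eqTriangle}, followed by \eqref{eqSharp} for \(w_n\), gives
\[
 S = S [u_n, u_n] \le S [u, u] + 2 S [u, w_n] + \norm{w_n}^2
 \longrightarrow S [u, u] + S - \norm{u}^2.
\]
Thus \(\norm{u}^2 \le S [u, u]\), and \(u\) is an optimizer.
\end{proof}

This completes the proof of theorem~\ref{theoremExistence}.

\begin{remark}
The same computation shows that \(v \mapsto \norm{v}^2 - S [v, v]\) is sequentially weakly lower semicontinuous. For local Sobolev and Hardy inequalities, such a property has been derived from the concentration-compactness principle \cite{Montefusco}. The proof also applies if \(I_\alpha\) is replaced by any even measurable kernel \(K\) with \(0 < K \le I_\alpha\), for which symmetrization is in general unavailable.
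\end{remark}

\section{Regularity}
\label{sectionRegularity}

This section applies to all weak solutions. Given such a solution \(u\), we write
\[
 V = I_\alpha \ast \abs{u}^p \qquad \text{and} \qquad f = V \abs{u}^{p - 2} u.
\]

\begin{proposition}
\label{propositionRegularity}
Every weak solution \(u \in W^{1, 2} (\R^N)\) of \eqref{eqChoquard} is integrable and continuous, and tends to \(0\) at infinity. If \(u > 0\), then \(u \in C^\infty (\R^N)\).
\end{proposition}

We use the fundamental solution of \(-\Delta + 1\) \cite[theorem 6.23]{LiebLoss},
\[
 G (x) = \int_0^\infty (4 \pi \tau)^{-\frac{N}{2}} e^{-\tau - \frac{\abs{x}^2}{4 \tau}} \,d\tau.
\]
This formula shows that \(G\) is positive, has integral \(1\), is smooth away from the origin, and decays exponentially with all its derivatives. Taking norms under the integral gives \(\nabla G \in L^1 (\R^N)\), and \(G \in L^s (\R^N)\) when \(0 \le 1 - \frac{1}{s} < \frac{2}{N}\). Since \(f \in L^{q/(q - 1)} (\R^N)\) and \(-\Delta + 1\) is injective on tempered distributions, we have \(u = G \ast f\).

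\begin{proof}[Proof of proposition~\ref{propositionRegularity}]
For \(0 \le a < b\), say that \(g\) has \emph{type} \((a, b)\) if \(\abs{g}^{1/\theta}\) is integrable for every \(\theta \in (a, b)\). By H\"older's inequality, types add under multiplication. The set of \(\theta \in (0, 1)\) such that \(u \in L^{1/\theta} (\R^N)\) is an interval, whose endpoints satisfy
\[
 0 \le a \le \tfrac{1}{q} < \tfrac{1}{2} \le b \le 1.
\]
The function \(\abs{u}^p\) has type \((p a, p b)\). This interval meets \((\frac{\alpha}{N}, 1)\), since \(\frac{p}{q}\) lies in the closure of the former and in the latter. By \eqref{eqHLS}, \(V\) has type \(\bigl(\max (p a - \frac{\alpha}{N}, 0), \min (p b, 1) - \frac{\alpha}{N}\bigr)\), and so \(f\) has type \((A, B)\) with
\[
 A = \max \bigl(p a - \tfrac{\alpha}{N}, 0\bigr) + (p - 1) a, \qquad
 B = \min (p b, 1) - \tfrac{\alpha}{N} + (p - 1) b.
\]
From the bounds on \(a\) and \(b\), from \(p < q\) and from \eqref{eqRange} and \eqref{eqRangeq}, we get
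\begin{align*}
 A - a &= \max \bigl((2 p - 2) a - \tfrac{\alpha}{N}, (p - 2) a\bigr) \le 1 - \tfrac{2}{q} < \tfrac{2}{N},\\
 B - b &= \min \bigl((2 p - 2) b, 1 + (p - 2) b\bigr) - \tfrac{\alpha}{N} \ge \min (p - 1, 1) - \tfrac{\alpha}{N} > 0.
\end{align*}
In particular \(A < 1\). On the other hand, Young's convolution inequality for \(u = G \ast f\) gives
\[
 a \le \max \bigl(A - \tfrac{2}{N}, 0\bigr) \qquad \text{and} \qquad b \ge \min (B, 1).
\]
These inequalities force \(a = 0\), hence \(A = 0\), and \(B > 1\). Thus \(f \in L^r (\R^N)\) for every \(r \in [1, \infty)\). The case \(r = 1\) gives \(u \in L^1 (\R^N)\). For large \(r\) we have \(G \in L^{r/(r - 1)} (\R^N)\), so \(u\) is continuous and tends to \(0\) at infinity.

Suppose now that \(u\) is positive and of class \(C^k\). A cut-off splits \(I_\alpha\) into an integrable function with compact support and a smooth function that is bounded with all its derivatives. As \(u^p \in C^k \cap L^1\), it follows that \(V \in C^k\), and so \(f \in C^k \cap L^1\). The kernel \(G\) splits in the same way, with a first term in \(W^{1, 1} (\R^N)\). Hence \(u = G \ast f \in C^{k + 1}\), and \(u\) is smooth by induction.
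\end{proof}

\section{Positivity and symmetry}
\label{sectionSymmetry}

Together with proposition~\ref{propositionRegularity}, the two propositions below prove theorem~\ref{theoremQualitative}.

\subsection{Positivity}

\begin{proposition}
A groundstate is everywhere positive or everywhere negative.
\end{proposition}

\begin{proof}
If \(u\) is a groundstate, then so is \(\abs{u}\), by proposition~\ref{propositionVariational}. Hence \(\abs{u} = G \ast \abs{f} > 0\) everywhere, and the continuous function \(u\) cannot change sign.
\end{proof}

\subsection{Symmetry}

\begin{proposition}
After a translation, a positive groundstate \(u\) satisfies \(u (x) \ge u (y)\) whenever \(\abs{x} \le \abs{y}\).
\end{proposition}

The first half of the proof is the equality case of a polarization inequality, as in \cite[lemma 5.3]{MVS}. The second half finds the centre by the method of \cite{Lopes}, in place of \cite[lemmas 5.4--5.6]{MVS}.

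\begin{proof}
Let \(H\) be an open half-space and \(\sigma\) the reflection in \(\partial H\). Put
\[
 g_\pm = u^p \pm u^p \circ \sigma \qquad \text{and} \qquad K_\pm (x, y) = I_\alpha (x - y) \pm I_\alpha (x - \sigma y).
\]
Both kernels are positive on \(H \times H\), and
\[
 [u, u]^p = \frac{1}{2} \int_H \int_H K_+ (x, y) g_+ (x) g_+ (y) + K_- (x, y) g_- (x) g_- (y) \,dx \,dy.
\]
The polarization of \(u\) is \(u^H = \frac{1}{2} (u + u \circ \sigma) \pm \frac{1}{2} \abs{u - u \circ \sigma}\), with the plus sign on \(H\) and the minus sign elsewhere. It lies in \(W^{1, 2} (\R^N)\) because \(u - u \circ \sigma\) vanishes on \(\partial H\). Its even and odd parts with respect to \(\sigma\) have the same norms as those of \(u\), so \(\norm{u^H} = \norm{u}\). As \(u\) is an optimizer, \([u^H, u^H] \le [u, u]\).

Passing from \(u\) to \(u^H\) preserves \(g_+\) and turns \(g_-\) into \(\abs{g_-}\) on \(H\). Since \(K_- > 0\), the continuous function \(g_-\) cannot change sign in \(H\). Consequently,
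\begin{equation}
\label{eqHalf}
 \int_H u^p \ge \frac{1}{2} \int_{\R^N} u^p \quad \Longrightarrow \quad u \ge u \circ \sigma \ \text{ in \(H\)}.
\end{equation}

Translate \(u\) so that each coordinate hyperplane bisects \(\int_{\R^N} u^p\). By \eqref{eqHalf}, applied on both sides, \(u\) is even in each coordinate, and so \(u (-x) = u (x)\). The hypothesis of \eqref{eqHalf} then holds whenever \(0 \in \overline{H}\). For \(x \ne y\) with \(\abs{x} \le \abs{y}\), the choice \(H = \{z : \abs{z - x} < \abs{z - y}\}\) gives \(u (x) \ge u (y)\).
\end{proof}

\section{Decay asymptotics}
\label{sectionAsymptotics}

Let \(u\) and \(m\) be as in theorem~\ref{theoremAsymptotics}, which is the conjunction of the four propositions of this section. We regard radial functions as functions of \(r = \abs{x}\). Being bounded, integrable and radially nonincreasing, \(u\) satisfies
\begin{equation}
\label{eqRough}
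 0 < u (r) \le C (1 + r)^{-N}.
\end{equation}

\subsection{The nonlocal term}

The potential \(V\) is radial and bounded. Its expansion at infinity is a classical computation; compare \cite[lemma 6.2]{MVS}.

\begin{proposition}
\label{propositionPotential}
If \(0 < \delta < \min (1, N (p - 1))\), then \(V (r) = I_\alpha (r) \bigl(m + O (r^{-\delta})\bigr)\) as \(r \to \infty\).
\end{proposition}

\begin{proof}
We integrate \(\abs{I_\alpha (x - y) - I_\alpha (x)}\, u (y)^p\) in \(y\). Where \(\abs{y} \le r/2\), the first factor is at most \(C r^{\alpha - N} (\abs{y}/r)^\delta\), and \(\abs{y}^\delta u (y)^p\) is integrable by \eqref{eqRough}. By \eqref{eqRough} and scaling, the other region contributes at most
\[
 C \int_{\abs{y} > r/2} \frac{I_\alpha (x - y) + I_\alpha (x)}{\abs{y}^{N p}} \,dy = C' r^{\alpha - N - N (p - 1)}. \qedhere
\]
\end{proof}

\subsection{Superlinear case}

\begin{proposition}
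\label{propositionSuperlinear}
If \(p > 2\), then \(u (r) r^{\frac{N - 1}{2}} e^r\) has a limit in \((0, \infty)\).
\end{proposition}

The function \(z (r) = r^{\frac{N - 1}{2}} u (r)\) is positive and bounded on \((0, \infty)\), and it satisfies
\[
 z'' = W z, \qquad W = 1 - V u^{p - 2} + \frac{(N - 1)(N - 3)}{4 r^2}.
\]
When \(p \ge 2\), we have \(W (r) \to 1\) as \(r \to \infty\). Instead of comparing \(u\) with solutions of exterior problems as in \cite{MVS}, we use a form of the classical Liouville--Green approximation (see \cite[chapter 6]{Olver}), which has a direct proof for positive solutions.

\begin{lemma}
\label{lemmaODE}
On \([R, \infty)\), let \(z \in C^2\) be a bounded positive solution of \(z'' = W z\), where \(W \ge 0\). Let \(k \in C^1\) be bounded with \(k \ge \frac{1}{2}\), and set \(h = W - k^2 + k'\). Then
\begin{equation}
\label{eqODE}
 \Bigl\lvert \frac{z' (r)}{z (r)} + k (r) \Bigr\rvert \le \int_r^\infty \abs{h (s)}\, e^{-\frac{s - r}{2}} \,ds.
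\end{equation}
If \(h\) is integrable, then \(z (r) \exp \int_R^r k\) has a limit in \((0, \infty)\).
\end{lemma}

\begin{proof}
Since \(z\) is convex and bounded, it is nonincreasing and \(z'\) is bounded. With \(\Phi (r) = \int_R^r k\), the function \((z' + k z) e^{-\Phi}\) therefore tends to \(0\) at infinity. Its derivative is \(h z e^{-\Phi}\). Integrating over \((r, \infty)\) and using \(z (s) \le z (r)\) for \(s \ge r\), we get \eqref{eqODE}. If \(h\) is integrable, then so is \((\log z + \Phi)'\), by \eqref{eqODE} and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of proposition~\ref{propositionSuperlinear}]
Take \(k = 1\) and \(R\) large. Then \(h = W - 1 \to 0\), so \(z'/z \to -1\) by \eqref{eqODE}. Hence \(u^{p - 2}\) decays exponentially, \(h\) is integrable, and the last part of lemma~\ref{lemmaODE} applies.
\end{proof}

\subsection{Linear case}

\begin{proposition}
Let \(p = 2\), \(\nu^{N - \alpha} = A_\alpha m\) and \(k (r) = \sqrt{1 - (\nu / r)^{N - \alpha}}\). Then \(u (r) r^{\frac{N - 1}{2}} \exp \int_\nu^r k\) has a limit in \((0, \infty)\), and \(m = (\alpha + 4 - N) E (u)\).
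\end{proposition}

\begin{proof}
The function \(k\) increases to \(1\), so \(k'\) is integrable at infinity. So is \(W - k^2\), which is \(O (r^{\alpha - N - \delta} + r^{-2})\) for every \(\delta \in (0, 1)\) by proposition~\ref{propositionPotential}. Lemma~\ref{lemmaODE} with \(R\) large gives the limit.

Applying \eqref{eqSharp} to \(u (\cdot / \tau)\) yields
\[
 \tau^{\frac{N + \alpha}{2}} \norm{u}^2 \le \tau^{N - 2} (\norm{u}^2 - m) + \tau^N m \qquad \text{for \(\tau > 0\)},
\]
with equality at \(\tau = 1\). The derivatives of both sides agree there, which means that \(4 m = (\alpha + 4 - N) \norm{u}^2\). Finally, \(\norm{u}^2 = 4 E (u)\) because \(u \in \mathcal{N}\).
\end{proof}

\subsection{Sublinear case}

\begin{proposition}
If \(p < 2\), then \(u (r)^{2 - p} r^{N - \alpha} \to A_\alpha m\) as \(r \to \infty\).
\end{proposition}

The two differential inequalities in the proof come from \cite[\S 6.4]{MVS}, and the resulting bounds \eqref{eqSandwich} appear in the work of J.\thinspace Xia, C.\thinspace Zhang and X.\thinspace Zhang \cite[lemma 2.3]{XZZ}. Both papers conclude with barriers, which we replace by dominated convergence.

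\begin{proof}
Let \(\lambda = 2 - p \in (0, 1)\), so that \(-\Delta u + u = V u^{1 - \lambda}\). The concavity of \(s \mapsto s^\lambda\) and the inequality \(V u^{1 - \lambda} \le \lambda V^{1/\lambda} + (1 - \lambda) u\) give respectively
\[
 (-\Delta + \lambda) u^\lambda \ge \lambda V \qquad \text{and} \qquad (-\Delta + \lambda) u \le \lambda V^{1/\lambda}.
\]
The probability density \(P (x) = \lambda^{N/2} G (\sqrt{\lambda}\, x)\) is the kernel of \(\lambda (-\Delta + \lambda)^{-1}\). As \(u\) and \(V\) tend to \(0\) at infinity, the weak maximum principle yields
\begin{equation}
\label{eqSandwich}
 P \ast V \le u^\lambda \le \bigl(P \ast V^{1/\lambda}\bigr)^\lambda.
\end{equation}

Suppose that \(F \ge 0\) is bounded and \(\abs{x}^\beta F (x) \to \ell < \infty\) as \(\abs{x} \to \infty\), where \(\beta > 0\). Then \(\abs{x}^\beta F (x - y)\) tends to \(\ell\) for each \(y\). It is at most \(C (1 + \abs{y})^\beta\), because \(\abs{x} \le (1 + \abs{x - y}) (1 + \abs{y})\). Since \(P\) decays exponentially, dominated convergence gives \(\abs{x}^\beta (P \ast F) (x) \to \ell\).

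By proposition~\ref{propositionPotential}, this applies to \(F = V\) and to \(F = V^{1/\lambda}\). Multiplied by \(\abs{x}^{N - \alpha}\), both bounds in \eqref{eqSandwich} therefore tend to \(A_\alpha m\).
\end{proof}

\end{document}
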